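# On the approximation of Hahn series solutions of algebraic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a finite system of algebraic ordinary differential equations and inequations which has a solution in Hahn series with rational exponents has a solution in Puiseux series, and we extend this to real exponents and to iterated logarithms.

## 1. Introduction

Let $M=\mathbb C((t^{\mathbb Q}))$ be the field of Hahn series, that is, of sums $\sum a_\gamma t^\gamma$ whose support is a well-ordered subset of $\mathbb Q$. Equip it with the derivation $\theta=t\,d/dt$. Let $L\subset M$ be the field of Puiseux series, and let $\Sigma$ be a finite system of algebraic differential equations and inequations over $L$. If $\Sigma$ has a solution in $M$, must it have one in $L$?

Newton polygon methods describe the supports of differentially algebraic series. See Grigoriev–Singer [GS], Cano [Ca], van der Hoeven [vdH] and Matusinski–Rolin [MaR]. In an underdetermined system, the components of a solution can be differentially transcendental, and their exponents can accumulate at finite values. Such series are not limits of finite sums, and cutting off terms destroys the equations already at low order.

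The transfer theorems of Scanlon [Sc] and Hakobyan [Ha] require every linear differential equation over the residue field to be solvable. The model theory of transseries in [ADH] concerns fields closed under integration. Neither applies to $M$, where $\theta y=1$ has no solution. The approximation theorem of Denef–Lipshitz [DL] starts from a solution in ordinary power series.

We answer the question affirmatively for all systems. The valuations of the solution, and any finite set of its coefficients, can be retained. To our knowledge the underdetermined case was not known, although we know of no source that states it as a conjecture. We work with real exponents and with differential coefficient fields satisfying a condition (S), which covers both constant fields and linearly surjective fields. We do not know whether (S) can be removed.

The statements are in §2. The essential case, that of series with bounded support, is in §3, where we construct a differential homomorphism from these series to an ultrapower of the ring of finite sums. It yields approximate solutions to every order, which we correct to exact solutions in §4. In §5 we treat logarithms and $q$-difference operators, and give some counterexamples to stronger statements.

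## 2. Hahn series and grid-based series

**2.1.** Let $(k,\partial)$ be a differential field of characteristic $0$, let $\Gamma\ne0$ be a subgroup of $\mathbb R$, and let $c:\Gamma\to k$ be additive. From now on $M=k((t^\Gamma))$, with its valuation $v$ (where $v(0)=\infty$) and the derivation
$$\theta\Big(\sum a_\gamma t^\gamma\Big)=\sum\big(\partial a_\gamma+c(\gamma)a_\gamma\big)t^\gamma .$$

A series is *grid-based* if its support lies in a set $\gamma_0+\mathbb N\gamma_1+\dots+\mathbb N\gamma_r$ with all $\gamma_i\in\Gamma$ and $\gamma_1,\dots,\gamma_r>0$. These series form a differential subfield $L$ of $M$. For $\Gamma=\mathbb Q$ it is the field of Puiseux series.

A grid-based series has finitely many terms below any real bound. If its valuation is $\ge0$, then by Dickson's lemma its support lies in a finitely generated submonoid of $\Gamma_{\ge0}$.

We write $R\subset L$ for the ring of finite sums, and $K\{Y\}$ for the ring of differential polynomials over $K$.

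**Definition 2.2.** For an operator $Q=\sum_j p_j\theta^j$ with $p_j\in k$, and for $\gamma\in\Gamma$, put
$$Q_\gamma=\sum_j p_j(\partial+c(\gamma))^j:k\to k,$$
so that $Q(at^\gamma)=Q_\gamma(a)t^\gamma$. We say that **(S)** holds if, whenever the $p_j$ are not all zero, $Q_\gamma$ is surjective for all but finitely many $\gamma$.

Condition (S) holds if $\partial=0$ and $c$ is injective, since $Q_\gamma$ is then multiplication by $\sum p_jc(\gamma)^j$. This includes $\theta=t\,d/dt$ over $\mathbb R$ or $\mathbb C$. It also holds, for any $c$, if all nonzero linear differential operators on $k$ are surjective.

**Theorem 2.3.** *Assume* (S). *Let $y\in M^n$, let $F_1,\dots,F_s\in L\{Y_1,\dots,Y_n\}$, and let $T\subset\Gamma$ be finite. There exists $y'\in L^n$ such that, for every $j$, the series $F_j(y')$ and $F_j(y)$ have the same valuation and the same coefficients at the exponents in $T$. In particular, $F_j(y')=0$ if and only if $F_j(y)=0$.*

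**Corollary 2.4.** *Under* (S), *the valued differential field $L$ is existentially closed in $M$. If $k$ is ordered, this remains true with the ordering added to the language.*

**Corollary 2.5.** *Assume that $\partial=0$ and $c$ is injective. Let $K\subset L$ be a differential subfield containing a nonconstant element and the coefficients of the $F_j$. Then $y'$ in 2.3 can be chosen differentially algebraic over $K$.*

**Corollary 2.6.** *The finite systems of algebraic differential equations and inequations over $\overline{\mathbb Q}(t)$ which have a solution in $\overline{\mathbb Q}((t^{\mathbb Q}))$ form a recursively enumerable set.*

## 3. Series with bounded support

For $a\in M$ and $\gamma\in\mathbb R$, define the *truncation* $a|_\gamma=\sum_{\delta<\gamma}a_\delta t^\delta$, and put $a|_\infty=a$. Truncations are $k$-linear and commute with $\theta$. Let $B\subset M$ be the differential $R$-algebra of series whose support is bounded above.

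The first lemma is the usual formula for truncating a product (compare [MoR], [vdD]). We need the fact that it depends only on the supporting sets.

**Lemma 3.1.** *Let $S,S'\subset\Gamma$ be nonempty and well-ordered, and let $\gamma\in\mathbb R$. There exist $\alpha_0<\dots<\alpha_{m-1}<\alpha_m=\infty$ such that, for all $a$ supported on $S$ and $b$ supported on $S'$,*
$$(ab)|_\gamma=\sum_{i<m}\big(a|_{\alpha_{i+1}}-a|_{\alpha_i}\big)\,b|_{\gamma-\alpha_i}.$$

*Proof.* The initial segment $J_\alpha=S'\cap(-\infty,\gamma-\alpha)$ decreases as $\alpha$ increases. Put $\alpha_0=\min S$. Let $\alpha_{i+1}$ be the least $\alpha\in S$ with $J_\alpha\subsetneq J_{\alpha_i}$, or $\infty$ if there is none. The process stops because $S'$ is well-ordered. For $\alpha\in S\cap[\alpha_i,\alpha_{i+1})$ we have $J_\alpha=J_{\alpha_i}$, which gives the formula. ∎

The next lemma uses Kaplansky's argument with Taylor expansions [Ka], in several variables. For related results on truncation-closed subfields see [FKK]. We recall that a polynomial structure on rings of Hahn series has been announced in work on Conway's refinement conjecture, and we claim no novelty for this purely algebraic statement.

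**Lemma 3.2.** *Let $A\subset B$ be an $R$-subalgebra stable under truncations, and let $\beta\in\mathbb R$. Let $x_1,\dots,x_m\in B$ be supported in $(-\infty,\beta)$, with $x_j|_\gamma\in A$ for all $\gamma<\beta$. If the $x_j$ are $k$-linearly independent modulo $A$, then they are algebraically independent over $A$.*

*Proof.* For $F\in A[X_1,\dots,X_m]$, define $F_\alpha$ by $F(X+Z)=\sum_\alpha F_\alpha(X)Z^\alpha$. We prove by induction on the total degree that, for $F\neq0$, we have $F(x)\ne0$ and
$$v(F(x))<v(F_\alpha(x))+|\alpha|\beta\qquad\text{for all }\alpha\ne0.\tag{3.2.1}$$

This is clear for constant $F$. Otherwise some first derivative $F_{e_j}$ is nonzero, since the characteristic is $0$. By induction, $\mu=\min_j v(F_{e_j}(x))$ is finite.

Suppose that $|\alpha|\ge2$ and $F_\alpha\ne0$, and choose $j$ with $\alpha_j>0$. Then $(F_{e_j})_{\alpha-e_j}=\alpha_jF_\alpha$. The induction hypothesis for $F_{e_j}$ gives
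$$v(F_\alpha(x))+|\alpha|\beta>\mu+\beta.\tag{3.2.2}$$
It therefore suffices to prove $v(F(x))<\mu+\beta$.

Assume instead that $v(F(x))\ge\mu+\beta$. Write $F_{e_j}(x)=p_jt^\mu+h_j$, where $v(h_j)>\mu$ and the $p_j\in k$ are not all zero. For $\gamma<\beta$ put $\varepsilon_j=x_j-x_j|_\gamma$, so that $v(\varepsilon_j)\ge\gamma$. Taylor's formula gives
$$F(x|_\gamma)+t^\mu\sum_jp_j\varepsilon_j=F(x)-\sum_jh_j\varepsilon_j+\sum_{|\alpha|\ge2}F_\alpha(x)(-\varepsilon)^\alpha .$$
For $\gamma$ close enough to $\beta$, the right side has valuation $\ge\mu+\beta$, by (3.2.2). On the other hand, $t^\mu\sum p_j\varepsilon_j$ is supported below $\mu+\beta$. Hence
$$t^\mu\sum_jp_j\varepsilon_j=-F(x|_\gamma)\big|_{\mu+\beta}\in A.$$
Since $t^{-\mu}$ and the $x_j|_\gamma$ lie in $A$, we get $\sum p_jx_j\in A$, a contradiction. ∎

**3.3.** Let $R^*$ be the ultrapower of $R$ for a nonprincipal ultrafilter on $\mathbb N$. The derivation and the truncations at real numbers act termwise on $R^*$. We say that $\xi\in R^*$ is *supported on* $S\subset\Gamma$ if it is represented by a sequence of finite sums supported on $S$. Lemma 3.1 holds termwise for such elements.

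The ultrapower is countably saturated: a countable family of termwise conditions on $\xi$ has a solution if every finite subfamily has one.

Call a pair $(A,\sigma)$ *admissible* if:

- (a) $A$ is an $R$-subalgebra of $B$, stable under $\theta$ and under truncations;
- (b) $\sigma:A\to R^*$ is an $R$-algebra homomorphism commuting with $\theta$ and with truncations;
- (c) each $\sigma(a)$ is supported on some well-ordered subset of $\Gamma$.

For such a pair, *$\sigma(a)$ has the same coefficient as $a$ at each $\gamma\in\Gamma$, and the same valuation*. Indeed, let $S$ be a well-ordered set supporting both, and choose $\gamma'>\gamma$ with $S\cap(\gamma,\gamma')=\emptyset$. Applying $\sigma$ to $a|_{\gamma'}-a|_\gamma=a_\gamma t^\gamma$ proves the first assertion. The second follows because $\sigma(a)|_{v(a)}=\sigma(a|_{v(a)})=0$.

**Proposition 3.4.** *Under* (S), *there exists an admissible pair $(B,\sigma)$.*

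*Proof.* The diagonal map on $R$ is admissible. By Zorn's lemma there is a maximal admissible pair $(A,\sigma)$. Suppose that $A\ne B$.

Take an element of $B\setminus A$, and let $x$ be its shortest truncation not in $A$. This exists because supports are well-ordered. Since $R\subset A$, the support of $x$ is nonempty and has no largest element. Let $\beta\in\mathbb R$ be its supremum. Then $x$ is supported below $\beta$, and $x|_\gamma\in A$ for all $\gamma<\beta$. The same holds for every $\theta^jx$.

Let $r$ be the least integer with $\theta^rx\in A+\sum_{j<r}k\,\theta^jx$, and put $r=\infty$ if there is none. Then $r\ge1$. If $r$ is finite, there is a monic operator $Q$ of order $r$, with coefficients in $k$, such that $a:=Qx\in A$. In both cases
$$A'=A[\theta^jx:\ j<r]$$
is stable under $\theta$. By 3.2 it is a polynomial ring over $A$ in the indicated generators.

*Choice of the image of $x$.* Choose a sequence $\gamma_0<\gamma_1<\cdots$ tending to $\beta$, and put $\gamma_{-1}=-\infty$. Let $S_i$ be a well-ordered set supporting $\sigma(x|_{\gamma_i})$. The set
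$$S=\bigcup_{i\ge0}S_i\cap[\gamma_{i-1},\gamma_i)\subset(-\infty,\beta)$$
is well-ordered. It supports every $\sigma(x|_{\gamma_i})$, because $\sigma$ commutes with truncations. If $r$ is finite, then $\sigma(a)=\sigma(a)|_\beta$. In that case we enlarge $S$ to a well-ordered subset of $(-\infty,\beta)$ that also supports $\sigma(a)$.

We claim that there is $\xi\in R^*$, supported on $S$, such that
$$\xi|_{\gamma_i}=\sigma(x|_{\gamma_i})\quad\text{for all }i,\qquad\text{and}\qquad Q\xi=\sigma(a)\quad\text{if }r<\infty.\tag{3.4.1}$$
By saturation it is enough to meet these conditions for $i\le m$, with $m$ large.

If $r=\infty$, take $\xi=\sigma(x|_{\gamma_m})$.

If $r<\infty$, use (S) to take $m$ so large that $Q_\gamma$ is surjective for all $\gamma\in\Gamma\cap[\gamma_m,\beta)$. The element
$$\sigma(a)-Q\,\sigma(x|_{\gamma_m})=\sigma(a)-\sigma(a)|_{\gamma_m}$$
is supported on $S\cap[\gamma_m,\beta)$. Solving coefficient by coefficient in each term of a representing sequence, we write it as $Q\eta$, with $\eta$ supported on the same set. Take $\xi=\sigma(x|_{\gamma_m})+\eta$. This proves the claim.

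*Extension of $\sigma$.* Extend $\sigma$ to the polynomial ring $A'$ by $\sigma(\theta^jx)=\theta^j\xi$ for $j<r$. The maps $\sigma\theta$ and $\theta\sigma$ agree on $A$ and on the generators; for the last generator, when $r<\infty$, this is (3.4.1). By the Leibniz rule they agree on $A'$.

Consider the set of $b\in A'$ such that $\sigma(b)$ is supported on a well-ordered set and
$$b|_\gamma\in A',\qquad \sigma(b|_\gamma)=\sigma(b)|_\gamma\qquad\text{for all }\gamma\in\mathbb R.$$
This set contains $A$. It contains each $\theta^jx$: for $\gamma<\beta$ use (3.4.1), and for $\gamma\ge\beta$ truncation changes neither $x$ nor $\xi$. It is closed under addition.

It is also closed under multiplication. Given $b$ and $b'$ in the set, apply 3.1 with one well-ordered set supporting both $b$ and $\sigma(b)$, and another supporting both $b'$ and $\sigma(b')$. The same formula then computes $(bb')|_\gamma$ and $(\sigma(b)\sigma(b'))|_\gamma$.

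So this set is all of $A'$, and $(A',\sigma)$ is admissible. This contradicts maximality. ∎

## 4. Proofs of 2.3 to 2.6

We shall often use the following estimate. Let $G$ be a fixed differential polynomial, and restrict its arguments to have valuation at least a fixed number $b$. Changing the arguments by series of valuation $\ge\lambda$ then changes the value by a series of valuation $\ge\lambda-O(1)$. The same holds for changes of the finitely many nonzero coefficients of $G$. This follows from $v(\theta a)\ge v(a)$.

**Proposition 4.1.** *Assume* (S). *Let $y\in M^n$ with all $v(y_i)\ge b$. Let $\mathcal G\subset L\{Y\}$ and $T\subset\Gamma$ be finite, and let $\rho\in\mathbb R$. There exists $y^\rho\in R^n$, with all $v(y_i^\rho)\ge b$, such that for each $G\in\mathcal G$,*
$$\min\big(v(G(y^\rho)),\rho\big)=\min\big(v(G(y)),\rho\big),$$
*and $G(y^\rho)$ and $G(y)$ have the same coefficients at the exponents in $T\cap(-\infty,\rho)$.*

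*Proof.* By the estimate, we may truncate $y$ and the coefficients of each $G$ at a sufficiently large $\lambda$. Then $y\in B^n$ and $\mathcal G\subset R\{Y\}$.

Take $\sigma$ as in 3.4. We have $G(\sigma(y))=\sigma(G(y))$, and $\sigma$ preserves valuations and coefficients by 3.3. Only finitely many conditions are required, so almost every term of a sequence representing $\sigma(y)$ satisfies them. ∎

The following form of Hensel's lemma goes back, for power series, to Hurwitz (see [DL]). It does not assume (S).

**Lemma 4.2.** *Let $P\in L\{W\}$ be a differential polynomial in one variable, and let $w_0\in L$. Write*
$$P(w_0+Z)=P(w_0)+\sum_j\lambda_j\theta^jZ+N(Z),$$
*where $N$ has only terms of degree $\ge2$. Assume that $\mu=\min_jv(\lambda_j)$ is finite. Let $p_j$ be the coefficient of $t^\mu$ in $\lambda_j$, and put $Q=\sum p_j\theta^j$. Let $\nu\in\mathbb R$ be a lower bound for the valuations of the coefficients of $N$. Suppose that $\delta\in\Gamma$ satisfies*
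$$\delta>\max(0,\mu-\nu),\qquad v(P(w_0))\ge\mu+\delta,$$
*and that $Q_\gamma$ is surjective for all $\gamma\ge\delta$. Then $P(w_0+z)=0$ for some $z\in L$ with $v(z)\ge\delta$.*

*Proof.* Choose $\mathbb Q$-linear sections of the $Q_\gamma$ for $\gamma\ge\delta$. They define an additive right inverse $J$ of $Q$ on series of valuation $\ge\delta$, and $J$ does not enlarge supports. Put $\lambda_j'=t^{-\mu}\lambda_j-p_j$. It suffices to find a fixed point of
$$\Phi(z)=-J\Big(t^{-\mu}P(w_0)+\sum_j\lambda_j'\theta^jz+t^{-\mu}N(z)\Big).$$

Consider the series $\lambda'_j$, and the series $t^{(d-1)\delta-\mu}e$ for each coefficient $e$ of a monomial of degree $d$ in $N$. Their valuations are all at least some $\epsilon>0$. Choose a finitely generated monoid $S\subset\Gamma_{\ge0}$ containing their supports and the support of $t^{-\mu-\delta}P(w_0)$.

The series supported on $\delta+S$ form a complete subset of $L$, stable under $\Phi$. On this subset,
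$$v(\Phi(z)-\Phi(z'))\ge v(z-z')+\epsilon .$$
Hence $\Phi$ has a fixed point. ∎

**4.3.** *Proof of 2.3.* By (S), the derivation $\theta$ is not zero on $L$. Let $K\subset L$ be any differential subfield containing a nonconstant element and the coefficients of the $F_j$.

*Reduction to one equation.* We use Kolchin's primitive element theorem [Ko]: over an ordinary differential field of characteristic $0$ that contains a nonconstant, every finitely generated, differentially algebraic extension is generated by one element. Thus
$$K\langle y\rangle=K\langle u,w\rangle,$$
where $u$ is a differential transcendence basis, possibly empty, and $w$ is differentially algebraic over $K\langle u\rangle$. Write
$$y_i=N_i(u,w)/D(u,w),\qquad N_i,D\in K\{U,W\}.$$

Among the nonzero elements of $K\{U,W\}$ vanishing at $(u,w)$, choose $P$ of least rank. This means least order $r$ in $W$, and then least degree in $\theta^rW$. Let $H$ be the product of $\partial P/\partial(\theta^rW)$ and the leading coefficient of $P$ as a polynomial in $\theta^rW$. By minimality, $H(u,w)\ne0$.

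By Ritt's reduction [Ri], for every $G\in K\{U,W\}$ some $H^mG$ is congruent, modulo the differential ideal generated by $P$, to a polynomial of lower rank than $P$. If $G(u,w)=0$, that remainder is zero. Applying this to the numerators of the $F_j(N/D)$, we obtain:

(4.3.1) If $P(u',w')=0$ and $(HD)(u',w')\ne0$, then $y'=N(u',w')/D(u',w')$ satisfies $F_j(y')=0$ for every $j$ such that $F_j(y)=0$.

*Approximation.* Let $\mathcal G\subset K\{Y,U,W\}$ consist of
$$F_j,\qquad P,\qquad H,\qquad D,\qquad \partial P/\partial(\theta^iW),\qquad DY_i-N_i.$$
Enlarge $T$ so that it contains all the finite values $v(G(y,u,w))$ for $G\in\mathcal G$.

For large $\rho$, apply 4.1 to $(y,u,w)$. We obtain finite sums $(y^\rho,u^\rho,w^\rho)$ whose valuations are bounded below independently of $\rho$. At this point, the members of $\mathcal G$ that vanish at $(y,u,w)$ have valuation $\ge\rho$. The others have their original leading terms and their original coefficients at $T$.

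*Correction.* Consider 4.2 for the polynomial $P(u^\rho,W)$ and $w_0=w^\rho$. The number $\mu$ and the operator $Q$ do not depend on $\rho$, since they are determined by the leading terms of the $\partial P/\partial(\theta^iW)$. We can also choose $\nu$ independently of $\rho$.

For large $\rho$, choose $\delta\in\Gamma$ with $\rho/2\le\delta\le\rho-\mu$. By (S), all the hypotheses of 4.2 hold. We obtain $w'\in L$ with
$$P(u^\rho,w')=0,\qquad v(w'-w^\rho)\ge\rho/2 .$$

Replacing $w^\rho$ by $w'$ changes the value of each member of $\mathcal G$ by a series of valuation $\ge\rho/2-O(1)$. So, for large $\rho$, the values of $H$ and $D$ keep their finite valuations. Define $y'\in L^n$ by (4.3.1) with $u'=u^\rho$. It satisfies all the required equations.

The polynomials $DY_i-N_i$ show that $v(y'_i-y_i^\rho)\ge\rho/2-O(1)$. Hence
$$v\big(F_j(y')-F_j(y^\rho)\big)\ge\rho/2-O(1).$$
For large $\rho$, this gives the required valuation and coefficients when $F_j(y)\ne0$. ∎

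*Proof of 2.4.* The truth of a quantifier-free formula over $L$ at $y$ depends only on the valuations of finitely many $F_j(y)$, and, in the ordered case, on the signs of their leading coefficients. Apply 2.3 with $T$ containing the finite values $v(F_j(y))$. ∎

*Proof of 2.5.* Use the given field $K$ in 4.3. Each monomial $at^\gamma$ is differentially algebraic over $\mathbb Q$, so the components of $u^\rho$ are too. The equation $P(u^\rho,W)=0$ is nontrivial because $H(u^\rho,w')\ne0$. Thus $w'$, and with it $y'$, is differentially algebraic over $K$. ∎

*Proof of 2.6.* Put $K=\overline{\mathbb Q}(t)$. A *certificate* for a system $\Sigma$ consists of polynomials $P,E,D,N_i\in K\{U,W\}$, finite sums $u_0,w_0$, and a rational number $\delta$, subject to three conditions:

- (i) In every differential field extension of $K$, the conditions $P=0$ and $E\ne0$ imply that $D\ne0$ and that $N/D$ solves $\Sigma$.
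- (ii) The hypotheses of 4.2 hold for $P(u_0,W)$, $w_0$ and $\delta$.
- (iii) $E(u_0,w_0)\neq0$, and $v(E(u_0,w_0))<\delta+v(e)$ for each coefficient $e$ of a nonconstant monomial in $E(u_0,w_0+Z)$.

Condition (i) is decidable, since Seidenberg's elimination theorem [Se] decides whether a finite system of differential equations and inequations has a solution in some differential field extension. Conditions (ii) and (iii) require only computations in some $\overline{\mathbb Q}(t^{1/m})$ and finding the rational roots of one polynomial.

By 4.2, a certificate yields a solution. Conversely, suppose that $\Sigma$ has a Hahn series solution. In 4.3, let $E$ be the product of $HD$ and the numerators of the $F_j(N/D)$ occurring in the inequations of $\Sigma$, and add $E$ to $\mathcal G$. For large $\rho$ the construction gives a certificate. It remains to enumerate certificates. ∎

## 5. Logarithms and variants

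**5.1.** Let $C=\mathbb R$ or $\mathbb C$, and suppose that $1\in\Gamma$. We define fields $L_n\subset M_n$ in variables $t_0,\dots,t_n$, where $t_{i+1}$ represents $-1/\log t_i$.

For $n=0$, take $M_0=C((t_0^\Gamma))$, its grid-based subfield $L_0$, and $\theta=t_0\,d/dt_0$.

For $n\ge1$, let $k_0\subset k$ be copies of $L_{n-1}\subset M_{n-1}$ in the variables $t_1,\dots,t_n$, with derivation $\theta'$. Put $M_n=k((t_0^\Gamma))$, with the derivation of 2.1 for $\partial=t_1\theta'$ and $c(\gamma)=\gamma$. Let $L_n$ be the field of grid-based series in $t_0$ with coefficients in $k_0$.

Taking leading terms successively in $t_0,\dots,t_n$ defines the *full leading term* $\operatorname{lt}(a)=a_0t_0^{\gamma_0}\cdots t_n^{\gamma_n}$, with $a_0\in C$. We put $\operatorname{lt}(0)=0$.

**Theorem 5.2.** *Let $y\in M_n^m$ and $F_1,\dots,F_s\in L_n\{Y\}$. There exists $y'\in L_n^m$ with $\operatorname{lt}F_j(y')=\operatorname{lt}F_j(y)$ for all $j$. In particular, for $C=\mathbb R$, the ordered valued differential field $L_n$ is existentially closed in $M_n$.*

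*Proof.* We use induction on $n$. The case $n=0$ is 2.3. Let $n\ge1$.

We first check (S), with control of the exceptional exponents. Let $Q=\sum p_j\theta^j$ be nonzero, with $p_j\in k$. Among the full leading monomials of the $p_j$, let $\mathfrak m$ be the one with lexicographically least exponent. Let $\bar p_j\in C$ be the coefficient of $\mathfrak m$ in $\operatorname{lt}(p_j)$, and put $\bar Q(X)=\sum\bar p_jX^j\ne0$.

If $\bar Q(\gamma)\ne0$, then $q=\sum p_j\gamma^j$ has full leading monomial $\mathfrak m$. Hence
$$Q_\gamma=q\Big(1+\sum_{i\ge1}q_i\partial^i\Big),$$
where the $q_i$ have $t_1$-adic valuation $\ge0$. Since $\partial$ raises that valuation by at least $1$, a geometric series inverts $Q_\gamma$ on $k$.

If the $p_j$ lie in $k_0$, this inverse preserves $k_0$. Indeed, the $t_1$-support stays in a translate of a finitely generated monoid, and each coefficient receives only finitely many contributions.

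Now follow 4.3 with $K=L_n$, up to the construction of $(y^\rho,u^\rho,w^\rho)$. These are finite sums with coefficients in $k$. Fix their exponents and regard their coefficients as unknowns. For $G\in\mathcal G$, the coefficients of $G(y^\rho,u^\rho,w^\rho)$ at exponents below $\rho$ are differential polynomials over $k_0$ in these unknowns, and only finitely many of these polynomials are nonzero.

By induction, we can move the unknowns into $k_0$ without changing the full leading terms of the values of these polynomials. The operator $Q$ in 4.3 now has coefficients in $k_0$. It may depend on $\rho$, but $\mu$ and $\bar Q$ do not. Thus $Q_\gamma$ is surjective on $k_0$ for all $\gamma$ beyond a bound independent of $\rho$. Apply 4.2 over $k_0$ and conclude as in 4.3. ∎

**Variant 5.3.** Let $k=\mathbb C$ and $\theta=t\,d/dt$. For $\lambda\in\mathbb C$, let $\tau_\lambda$ be the automorphism $t^\gamma\mapsto e^{\lambda\gamma}t^\gamma$. *Proposition 4.1 remains true for polynomials involving both $\theta$ and the $\tau_\lambda$.* Thus a system of differential and $q$-difference equations with a Hahn series solution has approximate solutions to every order in finite sums.

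To see this, let $\mathcal D$ be the commutative $\mathbb C$-algebra of operators generated by $\theta$ and the $\tau_\lambda$. A nonzero $Q\in\mathcal D$ multiplies $t^\gamma$ by a nonzero entire function of $\gamma$. That function has finitely many zeros in each bounded interval.

Require admissible pairs to be compatible with $\mathcal D$. In the proof of 3.4, consider the ideal
$$I=\{Q\in\mathcal D:Qx\in A\}.$$
If the $Q_j$ represent a basis of $\mathcal D/I$, then $A'=A[Q_jx]$ is stable under $\mathcal D$, and it is a polynomial ring by 3.2.

If $I=0$, choose $\xi$ as in the case $r=\infty$. Otherwise choose $\xi$ satisfying (3.4.1) for one nonzero $Q\in I$. For any $Q'\in I$, the element $Q'\xi-\sigma(Q'x)$ is killed by $Q$, and it is supported in $[\gamma,\beta)$ for every $\gamma<\beta$. It is therefore zero.

So $Q_jx\mapsto Q_j\xi$ extends $\sigma$ compatibly with $\theta$ and the $\tau_\lambda$. The rest of the proofs of 3.4 and 4.1 is unchanged.

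**Remark 5.4.** (i) Corollary 2.4 cannot be strengthened to elementary equivalence. Take $k=\mathbb C$, $\Gamma=\mathbb Q$ and $\theta=t\,d/dt$. In both $L$ and $M$, the field $\mathbb Q$ is defined as the set of constants $\gamma$ for which $\theta-\gamma$ has a nonzero kernel. Its order is defined by sums of four squares. The support of $y$ is the set of $\gamma\in\mathbb Q$ such that $y$ is not in the image of $\theta-\gamma$. The sentence "some nonzero series has support bounded above and without a largest element" is true in $M$ and false in $L$.

(ii) Variant 5.3 fails for Mahler operators. The equation $y(t^2)-y(t)=t^{-1}$ has the solution $\sum_{n\ge1}t^{-1/2^n}$. For a finite sum $y$, the coefficients of the left side at the exponents $-2^m$, $m\in\mathbb Z$, add up to $0$. So no finite sum solves the equation, even modulo series of nonnegative valuation.
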